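# One induction for Frobenius's, Solomon's, and Iwasaki's theorems on divisibility in groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brusyanskaya, Klyachko, and Vasil'ev proved a divisibility theorem for sets of group homomorphisms that contains the theorems of Frobenius, Solomon, and Iwasaki. We give a short self-contained proof of it in full generality, infinite groups included. The counting is done by induction on the order of a subgroup, and the Brauer lemma is replaced by the computation of one greatest common divisor.

## 0. Introduction

The oldest result on our subject is the following.

**Frobenius theorem** [Frob95]. *If $G$ is a finite group and $n$ is an integer, then $\operatorname{GCD}(|G|,n)$ divides the number of elements $x\in G$ with $x^n=1$.*

See [Hall36] and [Bra69] for generalisations and other proofs. Two later theorems have a similar conclusion.

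**Solomon theorem** [Solo69]. *If a system of coefficient-free equations has more unknowns than equations, then $|G|$ divides the number of its solutions in a group $G$.*

**Iwasaki theorem** [Iwa82]. *If $H$ is a subgroup of a finite group $G$ and $k$ is an integer, then $|H|$ divides the number of elements $x\in G$ with $x^k\in H$.*

Brusyanskaya, Klyachko, and Vasil'ev [BKV19] derived all three from a single theorem on homomorphisms $F\to G$, where $F$ is a group with an epimorphism onto $\mathbb Z/n\mathbb Z$. We state it in Section 1 and call it the main theorem. It also applies to equations over rings and to crossed homomorphisms [BKV19], and to counting epimorphisms and monomorphisms [BK20].

The only earlier proof known to us has three stages.

1. The homomorphisms mentioned in the theorem are shown to exist. This uses a presentation of $F$ and Brauer's lemma [Bra69] on the conjugacy of $v^{|U|}$ and $(vu)^{|U|}$, where $u$ lies in a finite normal subgroup $U$.
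2. The theorem is reduced to the case $n=0$ by lifting the homomorphisms to an auxiliary semidirect product.
3. The case $n=0$ is quoted from Klyachko and Mkrtchyan [KM17]. They attach to a homomorphism $\varphi$ its *tail*, which records the degree-zero part of $\varphi$ and all the cosets $\varphi(f)H$, $f\in F$. They then identify the stabiliser of a tail with a subgroup called the core, show that multiplication by elements of the core preserves the tail, and show that homomorphisms with equal tails differ by an element of the core.

We record just one coset and do not determine the stabiliser. If the stabiliser is a proper subgroup of $H$, induction applies. If it is all of $H$, we are counting the elements of that one coset. So Stage 2 and the three assertions about tails in Stage 3 are not needed. An infinite $H$ is handled by a short cardinality estimate. In Stage 1, we obtain the required equality of powers directly, without proving a conjugacy first.

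Several ingredients are borrowed. Counting along the orbits of a partial record of a homomorphism is the method of [KM14] and [KM17], which builds on [GRV12]. A single coset serves as such a record in the direct proof for square roots of a subgroup in [KM14, Section 4]. Induction through centralisers is traditional in proofs of the Frobenius theorem. The permutation in Section 4 is Brauer's, and the equality proved there is known: it follows from his lemma, and also from [Hall36, Theorem 1.6]. What we believe to be new is the induction of Section 3 and the way the cycle lengths are used in Section 4. Neither section relies on any of the results just cited.

**Notation and conventions.** We write $x^y=y^{-1}xy$, and $C(X)$ is the centraliser of a set $X$. For a homomorphism $\varphi$ into $G$ and $h\in G$, the homomorphism $f\mapsto\varphi(f)^h$ is denoted by $\varphi^h$. Groups may be infinite, and divisibility refers to cardinals, as in [BKV19]. Thus every cardinal divides zero, and a nonzero cardinal divides an infinite one exactly when it does not exceed it.

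## 1. Main theorem

An *$n$-indexed group* is a group $F$ together with an epimorphism $\deg\colon F\to\mathbb Z/n\mathbb Z$. The sign of $n$ plays no role, so we take $n\geqslant0$. Put $F_0=\ker\deg$ and fix an element $t\in F$ of degree one. Each element of $F$ has the form $ut^i$ with $u\in F_0$ and $i\in\mathbb Z$. Hence a homomorphism defined on $F$ is determined by its restriction to $F_0$ and its value at $t$.

For a homomorphism $\varphi\colon F\to G$ and a subgroup $H\subseteq G$, the *$\varphi$-core* of $H$ [KM17] is
$$
H_\varphi=C(\varphi(F_0))\cap\bigcap_{f\in F}H^{\varphi(f)}.
$$
This is a subgroup of $H$, and $\varphi(F)$ normalises it, since $F_0$ is normal in $F$. Clearly, $K\subseteq H$ implies $K_\varphi\subseteq H_\varphi$.

For $h\in H_\varphi$, let $\varphi*h$ be the homomorphism $F\to G$ that agrees with $\varphi$ on $F_0$ and sends $t$ to $\varphi(t)h$. It then sends every element $f=ut$ of degree one to $\varphi(f)h$, so the choice of $t$ is immaterial.

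**Main theorem** [BKV19]. *Let $F$ be an $n$-indexed group, and let $H$ be a subgroup of a group $G$ such that $|H|$ divides $n$. Let $\Phi$ be a set of homomorphisms $F\to G$ such that, for each $\varphi\in\Phi$,*

I. *$\varphi^h\in\Phi$ for all $h\in H$;*

II. *$\varphi*h\in\Phi$ for all $h\in H_\varphi$.*

*Then $|H|$ divides $|\Phi|$.*

The existence of $\varphi*h$ is not an additional hypothesis.

**Lemma.** *If $|H|$ divides $n$, then the homomorphism $\varphi*h$ exists for every homomorphism $\varphi\colon F\to G$ and every $h\in H_\varphi$.*

The theorem is proved in Section 3 and the lemma in Section 4.

## 2. The three classical theorems

For the reader's orientation, we recall how they follow from the main theorem (see [KM17] and [BKV19]).

- *Frobenius.* Take $F=\mathbb Z/n\mathbb Z$ and let $\Phi$ consist of all homomorphisms $F\to G$. By Sylow's theorem, every prime power dividing $\operatorname{GCD}(|G|,n)$ is the order of some subgroup $H$.
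- *Solomon.* The group $F$ presented by the unknowns and the equations has more generators than relations, so it maps onto $\mathbb Z$. Take $n=0$, $H=G$, and all homomorphisms $F\to G$.
- *Iwasaki.* Take $F=\langle t\rangle_\infty$, $n=0$, and $\Phi=\{\varphi\mid\varphi(t)^k\in H\}$. Condition I is clear. Condition II holds because $(\varphi(t)h)^k\in\varphi(t)^kH_\varphi$ for $h\in H_\varphi$.

## 3. Proof of the main theorem

**Finite $H$.** We use induction on $|H|$. Call the pair
$$
\bigl(\varphi|_{F_0},\ \varphi(t)H\bigr)
$$
the *label* of $\varphi\in\Phi$. The group $H$ acts by conjugation on $\Phi$ (Condition I) and on the set of labels, and the label of $\varphi^h$ is the label of $\varphi$ conjugated by $h$.

Fix $\varphi\in\Phi$. Let $K\subseteq H$ be the stabiliser of its label, and let $\Psi$ be the set of all elements of $\Phi$ with this label. The orbit of the label has $|H:K|$ members, and each is the label of exactly $|\Psi|$ elements of $\Phi$. So this orbit contributes $|H:K|\cdot|\Psi|$ to $|\Phi|$, and it suffices to show that $|K|$ divides $|\Psi|$.

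*Case 1: $K\ne H$.* The hypotheses of the theorem hold for $K$ and $\Psi$. Indeed, $|K|$ divides $n$, and conjugation by $K$ preserves $\Psi$. If $\psi\in\Psi$ and $k\in K_\psi\subseteq H_\psi$, then $\psi*k$ lies in $\Phi$ and has the same label as $\psi$, because $\psi(t)kH=\psi(t)H$. By induction, $|K|$ divides $|\Psi|$.

*Case 2: $K=H$.* This means that $H$ centralises $\varphi(F_0)$ and $H\varphi(t)H=\varphi(t)H$. Since $H$ is finite, the last equality says that $\varphi(t)$ normalises $H$. Thus $H_\varphi=H$, and by Condition II the set $\Psi$ contains the $|H|$ distinct homomorphisms $\varphi*h$, $h\in H$. It contains nothing else, since its elements agree with $\varphi$ on $F_0$ and send $t$ into $\varphi(t)H$. So $|\Psi|=|H|$. (This case includes the base of the induction.)

**Infinite $H$.** We may assume that $\Phi$ contains some $\varphi$, and we need only show that $|\Phi|\geqslant|H|$. Put $D=H\cap C(\varphi(F))\subseteq H_\varphi$. Condition I gives $|\Phi|\geqslant|H:D|$, and Condition II gives $|\Phi|\geqslant|D|$. The product of these two cardinals is the infinite cardinal $|H|$, so one of them equals $|H|$. ∎

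## 4. Proof of the lemma

Put $g=\varphi(t)$ and $x=gh$. We first show that
$$
x^n=g^n. \tag{$*$}
$$
This is trivial for $n=0$, so let $n>0$. Then $H_\varphi$ is finite and its order divides $n$. Since $g$ normalises $H_\varphi$, the map
$$
\sigma\colon a\mapsto g^{-1}ax=a^gh
$$
is a permutation of $H_\varphi$. The element $g^n=\varphi(t^n)\in\varphi(F_0)$ centralises $H_\varphi$, so
$$
\sigma^n(a)=g^{-n}ax^n=a\cdot g^{-n}x^n .
$$
Hence all cycles of $\sigma^n$ have the same length $d$, the order of $g^{-n}x^n$.

Let $l_1,\dots,l_r$ be the lengths of all cycles of $\sigma$, fixed points included. The $n$-th power of a cycle of length $l$ consists of cycles of length $l/\operatorname{GCD}(l,n)$. Therefore $l_i=d\cdot\operatorname{GCD}(l_i,n)$ for each $i$, and
$$
\operatorname{GCD}(l_1,\dots,l_r)=d\cdot\operatorname{GCD}(l_1,\dots,l_r,n)=d\cdot\operatorname{GCD}(l_1,\dots,l_r),
$$
where the last equality holds because $n$ is a multiple of $l_1+\dots+l_r=|H_\varphi|$. So $d=1$, which is $(*)$.

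Now set $\psi(ut^i)=\varphi(u)x^i$ for $u\in F_0$ and $i\in\mathbb Z$. This is well defined: if $ut^i=vt^j$ with $u,v\in F_0$, then $n$ divides $i-j$, and $(*)$ gives $\varphi(v)x^j=\varphi(u)g^{i-j}x^j=\varphi(u)x^i$. Since $h$ centralises $\varphi(F_0)$, conjugations by $g$ and by $x$ induce the same automorphism of $\varphi(F_0)$. So, for all $u,v\in F_0$ and $i,j\in\mathbb Z$,
$$
\psi(ut^i\cdot vt^j)=\varphi(u)\,g^i\varphi(v)g^{-i}\,x^{i+j}=\varphi(u)x^i\cdot\varphi(v)x^j=\psi(ut^i)\,\psi(vt^j).
$$
Thus $\psi$ is the required homomorphism $\varphi*h$. ∎
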